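# Hodge numbers of moduli spaces of twisted sheaves on Enriques surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bree and Wang computed the virtual Euler characteristic of moduli spaces of rank two twisted sheaves on an Enriques surface $Y$. We compute the virtual $\chi_y$-genus in every rank. For unobstructed moduli spaces of even dimension $2n>0$, again in every rank, we determine all Hodge numbers. These spaces are connected Calabi–Yau manifolds with the Hodge diamond of the universal cover of $Y^{[n]}$.

## 1. Introduction

Let $Y$ be a complex Enriques surface with canonical bundle $K$. Let $\pi:X\to Y$ be its K3 cover and $\iota$ the covering involution. Fix an Azumaya algebra $\mathcal A$ of degree two representing the nonzero class $\alpha\in\operatorname{Br}(Y)=\mathbb Z/2$.

A *twisted sheaf*, or *module*, is a coherent left $\mathcal A$-module. Hom and Ext are taken over $\mathcal A$. The Mukai vector and pairing are
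$$v(E)=\operatorname{ch}(E)\operatorname{ch}(\mathcal A)^{-1/2}\sqrt{\operatorname{td}_Y}=(r,D,s),\qquad \langle v,v'\rangle=DD'-rs'-r's,$$
so that $\chi(E,E')=-\langle v(E),v(E')\rangle$. We call $r$ the rank. By Lemma 2.1, all Mukai vectors lie in the unimodular lattice
$$\Lambda=\{(2a,D,b/4):\ a,b\in\mathbb Z,\ a\equiv b \bmod 2,\ D\in\operatorname{Num}(Y)\}.$$

Let $v\in\Lambda$ be primitive of rank $r>0$. A polarization $H$ is *$v$-generic* if $H\zeta\ne0$ for all $\zeta\in\operatorname{Num}(Y)$ with $-r^2(v^2+r^2)/4\le\zeta^2<0$. For such $H$, semistable modules are stable. The moduli space $M=M_H(v)$ of Gieseker stable modules is then projective, of virtual dimension $N=v^2+1$. In rank two every torsion-free module is stable, so $H$ is irrelevant.

Let $\tau$ be the involution $E\mapsto E\otimes K$ of $M$. We call $M$ *unobstructed* if $\operatorname{Ext}^2(E,E)=0$ for all $E\in M$. By Serre duality, this means that $\tau$ acts freely. In that case $M$ is smooth of dimension $N$, and we write $H^*(M)^\pm$ for the eigenspaces of $\tau$. If $N=2n$, put
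$$h^\pm(M)=(xy)^{-n}\sum_{p,q}(-1)^{p+q}\dim H^{p,q}(M)^\pm\,x^py^q .$$

### Previous results

Van Bree and Wang [vBW] proved that for $r=2$ the virtual Euler characteristic is $2e(Y^{[N/2]})$ if $N$ is even, and $0$ if $N$ is odd. They build on Reede [R1, R2], who studied smoothness in rank two and realised $M$ as a double cover of a Lagrangian subvariety. I know of no computation in higher rank, or of a finer invariant in rank two.

For untwisted sheaves, Oberdieck [O2] computed all Vafa–Witten invariants. In odd rank, the two components of the untwisted moduli space have the Hodge numbers of $Y^{[n]}$ and are birational to it [Y2, Bk, NuY]. These results cannot be transported by a derived equivalence, because $D^b(Y,\alpha)$ is not the derived category of an untwisted Enriques surface [AW].

### The main theorem

Put
$$\Phi(z,t)=\frac1{(1-z^{-1}t)(1-t)^{10}(1-zt)}.$$

**Theorem.** *Let $Y$ be any Enriques surface, let $v\in\Lambda$ be primitive of rank $r>0$, and let $H$ be $v$-generic.*

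**(A)** *If $r\equiv0 \bmod 4$, then $N$ is odd and all virtual Chern numbers of $M$ vanish. In particular $\chi_y^{\rm vir}(M)=0$. If $r\equiv2\bmod 4$, then $N=2n$ is even, $M$ is nonempty exactly when $n\ge0$, and in that case*
$$\chi_y^{\rm vir}(M)=2\chi_y(Y^{[n]}).$$

**(B)** *Suppose that $r\equiv2\bmod4$, $n\ge0$, and $M$ is unobstructed. Then*
$$h^+(M)=[t^n]\prod_{m\ge1}\Phi(xy,t^m),$$
$$h^-(M)=[t^n]\prod_{m\ \rm even}\Phi(xy,t^m)\prod_{m\ \rm odd}\Phi(x/y,t^m).$$
*For $n\geq1$, the variety $M$ is connected, $K_M\cong\mathcal O_M$, and $h^{p,0}(M)=0$ for $0<p<2n$.*

The theorem of [vBW] is the case $r=2$, $y=-1$ of (A).

Unobstructedness is an open condition, and it holds whenever $X$ has Picard number $10$ (Lemma 2.2). So (B) applies to the general Enriques surface. The condition can fail on special surfaces [R2].

By [NW], the Hodge numbers in (B) are those of the universal cover of $Y^{[n]}$. For $n=1$, $M$ is a K3 surface. For $n=2$ it has
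$$h^{1,1}=12,\qquad h^{2,1}=0,\qquad h^{3,1}=10,\qquad h^{2,2}=132.$$
Thus twisted and untwisted moduli spaces have the same $\chi_y$-genus but different Betti numbers.

The theorem also addresses two questions in [vBW]. First, odd virtual dimension never occurs in rank two, on any Enriques surface. Second, connectedness shows that in (B) only one of the two possible determinants occurs, and it carries the whole invariant.

We do not determine Betti numbers when $4\mid r$. The analogous untwisted problem is discussed in [O3].

The main new step is the computation of $h^-$ in §5. Using Hecke correspondences along half-fibres, we show that the anti-invariant intersection cohomology of the Uhlenbeck space lies entirely in the middle degree.

Cohomology has rational or complex coefficients unless stated otherwise. For families of modules, $R\mathrm{Hom}$ denotes the relative complex on the parameter space.

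## 2. Mukai vectors and deformations

The following computation is essentially contained in [AW].

**Lemma 2.1.** *The Mukai vectors of $\pi^*\mathcal A$-modules lie in a lattice $\widetilde\Lambda\subset H^*(X,\mathbb Q)$, isometric to the Mukai lattice, whose $\iota$-invariant part is $\pi^*\Lambda$. Hence Mukai vectors on $Y$ lie in $\Lambda$. The same holds for topological vector bundles with an $\mathcal A$-action.*

*Proof.* Since $H^3(X,\mathbb Z)=0$, we have $\pi^*\mathcal A\cong\mathcal End(G)$ topologically, for a bundle $G$ of rank two. Topological modules have the form $G\otimes G'$, with Mukai vector $e^{c_1(G)/2}v(G')$. Coherent modules have finite locally free resolutions. So we may take
$$\widetilde\Lambda=e^{c_1(G)/2}H^*(X,\mathbb Z).$$

Write $H^2(X,\mathbb Z)=\operatorname{Num}(Y)^{\oplus2}\oplus U$, where $\iota$ exchanges the first two summands and acts by $-1$ on the hyperbolic plane $U$. By [Be, Prop. 5.3], $c_1(G)\equiv\varepsilon+\pi^*\ell \pmod 2$, where $\varepsilon\in U$, $\varepsilon^2=2$ and $\ell\in\operatorname{Num}(Y)$. Multiplication by $e^{\ell/2}$ preserves $\Lambda$, so we may assume $\ell=0$. Now
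$$e^{\varepsilon/2}(r,c,s)=(r,\ c+r\varepsilon/2,\ s+c\varepsilon/2+r/4).$$
This is invariant exactly when $r=2a$ and $c=\pi^*D-a\varepsilon$. It then equals $\pi^*(2a,D,(2s-a)/4)$. ∎

Since $\operatorname{Num}(Y)$ is even,
$$v^2=D^2-ab\equiv r/2\pmod 2. \tag{1}$$

Let $W$ be the moduli space of $\pi^*H$-semistable $\pi^*\mathcal A$-modules with Mukai vector $\pi^*v$. This vector is primitive in $\widetilde\Lambda$ and has square $2N-2$.

**Lemma 2.2.** *Suppose that $\pi^*H$ is generic for $\pi^*v$, as is the case when $X$ has Picard number $10$. Then $M$ is unobstructed, and pullback identifies $F:=M/\tau$ with the fixed locus $W^\iota$.*

*Proof.* For $E\in M$, the Harder–Narasimhan filtration of $\pi^*E$ descends to $Y$. So $\pi^*E$ is semistable, hence stable. It is therefore simple, which gives $\operatorname{Hom}(E,E\otimes K)=0$.

Conversely, an invariant stable module has exactly two linearisations. It descends to two stable modules $E$ and $E\otimes K$. Finally,
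$$T_{\pi^*E}W=\operatorname{Ext}^1(E,E)\oplus\operatorname{Ext}^1(E,E\otimes K) \tag{2}$$
is the eigenspace decomposition for $\iota$, so $M\to W^\iota$ is étale. ∎

We use the standard relative moduli theory of twisted sheaves [Y3, Li, vB], as in [vBW, §§2–3]. Changing $\mathcal A$ by a Morita equivalence multiplies Mukai vectors by some $e^{\ell/2}$ and identifies the moduli spaces for generic $H$. By [dJ], we may therefore assume that $\mathcal A$ extends étale locally in any family.

Thus $(Y,\mathcal A,H,v)$ extends over a smooth irreducible base $S$ dominating the moduli space of Enriques surfaces. The relative moduli space is projective over $S$ and has a relative perfect obstruction theory. Hence $\chi_y^{\rm vir}$ is constant on $S$ [FG]. Over the open set where $M$ is unobstructed the family is smooth, so $h^\pm(M)$ are constant there.

Call a point of $S$ *split* if $\pi^*\alpha=0$ and $\pi^*H$ is generic for $\pi^*v$. The first condition holds on infinitely many hypersurfaces of the moduli space [Be, Cor. 6.5]. The second excludes only finitely many Noether–Lefschetz divisors. So split points are Zariski dense.

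At a split point $G$ can be chosen algebraic, and $W$ is an ordinary moduli space of sheaves on $X$. By results of Mukai, O'Grady and Yoshioka (see [Y1]), it is a reduced point if $N=0$. It is a projective hyperkähler manifold of $K3^{[N]}$-type if $N\ge2$.

## 3. Proof of (A)

The virtual tangent class is $T^{\rm vir}=\mathcal O-R\mathrm{Hom}(\mathcal E,\mathcal E)$, where $\mathcal E$ is a possibly twisted universal module. Since $K$ is torsion, Serre duality and Grothendieck–Riemann–Roch (GRR) give
$$\operatorname{ch}(T^{\rm vir})=\operatorname{ch}((T^{\rm vir})^\vee).$$
So its odd Chern classes vanish rationally. If $4\mid r$, then $N$ is odd by (1), and every virtual Chern number is zero. By virtual Riemann–Roch [FG], so is $\chi_y^{\rm vir}$.

Now let $r\equiv2\bmod4$, so that $v^2=2n-1$. A stable module has $\chi(E,E)\le2$, so $M$ is empty for $n<0$.

For $n\geq 0$ it suffices to prove the formula at a split point. Nonemptiness on every $Y$ then follows because the invariant is nonzero. For $n=0$, Lemma 2.2 shows that $M$ consists of two points. Assume $n\geq1$. We refine the method of [vBW], which goes back to [O2], by using the holomorphic Lefschetz formula.

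For $\gamma\in H^*(X)$, let $B(\gamma)\in H^*(W)$ be the contraction of $\gamma$ with Markman's canonically normalised universal Mukai vector. We use two theorems of Markman:

- The homogeneous components of the classes $B(\gamma)$ generate $H^*(W)$ [M1].
- A complex isometry $g$ of Mukai spaces, carrying the Mukai vector of $W$ to that of another such moduli space, induces a graded isomorphism of cohomology rings with $B(\gamma)\mapsto B(g\gamma)$ ([M2], in the form given in [O1, §2.2]).

We may use Mukai vectors of $\pi^*\mathcal A$-modules here, since they differ from ordinary ones by the Hodge isometry $e^{c_1(G)/2}$. With this convention, $\iota^*B(\gamma)=B(\iota^*\gamma)$.

By Witt's theorem, choose $g$ to be the identity on the anti-invariant part of $H^*(X,\mathbb C)$ and to send $\pi^*v$ to $(1,0,1-N)$. It commutes with $\iota^*$ and preserves the Mukai Hodge decomposition. Checking on the generators gives $\iota$-equivariant isomorphisms
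$$H^{p,q}(W)\cong H^{p,q}(X^{[N]}). \tag{3}$$

By (2) and GRR, the tangent and normal bundles of $F\subset W$ have the same Chern character. Let $a_1,\dots,a_N$ be their common Chern roots. The holomorphic Lefschetz formula gives
$$\begin{aligned}\sum_{p,q}(-1)^{p+q}x^p\operatorname{tr}(\iota\mid H^{p,q}(W))&=\int_F\prod_i\frac{a_i(1-xe^{-a_i})}{1-e^{-a_i}}\cdot\frac{1+xe^{-a_i}}{1+e^{-a_i}}\\&=\int_F\prod_i\frac{a_i(1-x^2e^{-2a_i})}{1-e^{-2a_i}}=\chi_{-x^2}(F).\end{aligned}$$
The last equality follows by rescaling the roots, since $\dim F=N$.

The same calculation applies to $Y^{[n]}=(X^{[N]})^\iota$. By (3), $\chi_y(F)=\chi_y(Y^{[n]})$. Since $M\to F$ is étale of degree two, (A) follows. ∎

## 4. Invariant cohomology and the canonical bundle

By (A), every rank two vector in $\Lambda$ of square at least $-1$ is the Mukai vector of a module. These vectors generate $\Lambda$. As $\Lambda$ is unimodular, there is an algebraic K-class $\kappa$ with $\chi(\kappa,v)=1$.

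Therefore $M$ has a universal module $\mathcal E$, which we normalise by $\det R\mathrm{Hom}(\kappa,\mathcal E)\cong\mathcal O$. The families $(\tau\times1)^*\mathcal E$ and $\mathcal E\otimes K$ differ by a line bundle from $M$. By GRR and the normalisation, its rational first Chern class vanishes. Hence
$$\operatorname{ch}(\mathcal E)\in H^*(M)^+\otimes H^*(Y). \tag{4}$$

**Proposition 4.1.** *Let $M$ be unobstructed of dimension $N=2n>0$. Then $F=M/\tau$ has the Hodge numbers of $Y^{[n]}$. Moreover $K_M$ is trivial, and $M\to F$ is the connected double cover defined by $K_F$.*

*Proof.* We adapt the diagonal argument of Ellingsrud–Strømme, Beauville and Markman [M1]. On $M\times M$, represent $R\mathrm{Hom}(\mathcal E_1,\mathcal E_2)$ by a complex of vector bundles
$$C^0\xrightarrow{d_0}C^1\xrightarrow{d_1}C^2.$$
Its fibrewise $H^0$ is a line on the diagonal $\Delta$ and zero elsewhere. Its fibrewise $H^2$ is a line on the graph $\Gamma$ of $\tau$ and zero elsewhere. These two loci are disjoint.

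Choose Hermitian metrics. The smooth bundle map
$$(d_0,d_1^*):C^0\oplus C^2\to C^1$$
has rank difference $N-1$. It is injective off $\Delta\sqcup\Gamma$, and has one-dimensional kernel there.

Along $\Delta$, its normal derivative is, up to sign, the Kodaira–Spencer isomorphism $T_EM\to\operatorname{Ext}^1(E,E)$. Along $\Gamma$, apply the same fact to the Serre dual complex: the normal derivative is an antilinear isomorphism. It preserves orientation because $N$ is even. The Thom–Porteous formula for smooth bundle maps gives
$$[\Delta]+[\Gamma]=c_N\big(-R\mathrm{Hom}(\mathcal E_1,\mathcal E_2)\big).$$

By GRR, the image of $1+\tau^*$ is therefore generated as a ring by the Künneth components of $\operatorname{ch}(\mathcal E)$. These have type $(p,p)$, since all of $H^*(Y)$ does. So the Hodge numbers of $F$ are determined by $\chi_y(F)=\chi_y(Y^{[n]})$. This proves the first claim. In particular $F$ is connected, and $K_F$ is nontrivial because $h^{N,0}(F)=0$.

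Next consider the topological K-theory of $\mathcal A$-modules on $Y$. By the spectral sequence computed in [AW, §1], $K^1=0$ and $K^0$ has a filtration with quotients
$$2H^0(Y,\mathbb Z),\qquad H^2(Y,\mathbb Z),\qquad H^4(Y,\mathbb Z).$$
If $K^0$ had torsion, that torsion would map onto $\operatorname{Tors}H^2(Y,\mathbb Z)=\mathbb Z/2$. Every class with $r=D=0$ would then have $s\in\mathbb Z$. But $(0,0,\frac12)\in\Lambda=v(K^0)$. So $K^0$ is free.

Let $e_i$ be a basis of $K^0$. By the Künneth theorem, $[\mathcal E]=\sum x_i\boxtimes e_i$ with $x_i\in K^0_{\rm top}(M)$. Thus
$$[R\mathrm{Hom}(\mathcal E,\mathcal E)]=\sum_{i,j}\chi(e_i,e_j)\,x_i^\vee x_j .$$
The Euler form is symmetric, while $c_1(x_i^\vee x_j)$ is antisymmetric in $i,j$ and vanishes for $i=j$. Hence $c_1(M)=0$ in $H^2(M,\mathbb Z)$.

Since $\chi(\mathcal O_F)=1$, the Beauville–Bogomolov decomposition shows that $\pi_1(F)$ is finite. So $b_1(M)=0$, and $K_M$ is trivial. The nontrivial bundle $K_F$ becomes trivial on the double cover $M$, which proves the last claim. ∎

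It remains to compute $h^-(M)$.

## 5. Anti-invariant cohomology in rank two

In this section all Mukai vectors have rank two. By §2 we may take $Y$ very general. A nonzero map between torsion-free rank two modules is injective, since their generic fibres are simple modules.

### 5.1. Half-fibres

We use Horikawa's model of a general Enriques surface (see [BHPV, Ch. VIII]). The K3 cover is the double cover of $\mathbb P^1\times\mathbb P^1$ given by
$$z^2=\beta(u_1,u_2)=\sum_{\substack{0\le i,j\le4\\ i+j\ \rm even}}\beta_{ij}u_1^iu_2^j,$$
and $\iota$ changes the signs of $u_1,u_2,z$. The parameter space $\mathcal B\subset\mathbb C^{13}$ consists of the smooth branch curves that avoid the four fixed points. Its map to the moduli space is dominant, with three-dimensional fibres.

Each ruling gives an elliptic pencil on $Y$. Its half-fibres $f,f^*$ are the images of $u_i=0,\infty$. They are disjoint rigid curves, they are the only effective divisors in their numerical class, and $K=\mathcal O(f-f^*)$. The sum of two half-fibres from different pencils is ample.

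**Lemma 5.1.** *Let $\beta$ be very general, let $f$ be one of these four half-fibres, and let $M,M'$ be rank two moduli spaces. Every algebraic class on $M\times M'\times f$ has zero Künneth component in $H^*(M\times M')\otimes H^1(f)$.*

*Proof.* We degenerate $f$ while keeping $M$ and $M'$ smooth.

Say $f$ is given by $u_2=0$. The hypersurface $\beta_{20}^2=4\beta_{00}\beta_{40}$ meets $\mathcal B$. This follows from Bertini's theorem, since the monomial $u_1u_2$ ensures smoothness at the double roots of $\beta(u_1,0)$. Let $\beta_0$ be a very general point of this hypersurface.

At $\beta_0$, the curve $\pi^{-1}(f)=R+\iota R$ consists of two smooth rational curves meeting transversally twice. So $f$ is nodal and $(R-\iota R)^2=-8$.

These surfaces have nine moduli. By the Torelli theorem, the anti-invariant Picard lattice at $\beta_0$ therefore has rank one. It contains no $(-2)$-class, being orthogonal to an ample class. So it is generated by $R-\iota R$.

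By [Be, Cor. 5.7], $\pi^*\alpha=0$ if and only if some anti-invariant line bundle has square $\equiv2\bmod4$. Hence $\pi^*\alpha\neq0$ at $\beta_0$. Torsion-free rank two modules on $X$ are then simple, so all rank two moduli spaces on $Y$ are unobstructed there.

Thus $M\times M'$ forms a smooth projective family over an étale neighbourhood of $\beta_0$. A small loop around the hypersurface acts trivially on its cohomology. It acts on $H^1(f)$ by a nontrivial unipotent transformation.

An algebraic class on a very general fibre spreads out over a generically finite cover. It is therefore fixed by a power of this loop. Its Künneth component defines, up to Tate twist, a morphism of Hodge structures $H_*(M\times M')\to H^1(f)$ whose image is fixed by that power. The image is a proper sub-Hodge structure of the irreducible Hodge structure $H^1(f,\mathbb Q)$, so it is zero. ∎

Fix such a $\beta$. On each half-fibre choose a splitting of $\mathcal A$. This identifies modules on it with ordinary sheaves.

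For a locally free rank two module $E$, the parity of $\deg E|_f$ is $w\cdot f$. Here $w\in H^2(Y,\mathbb Z/2)$ is the class of the Azumaya algebra $\mathcal End(E)$. This class has no integral lift, so $w\cdot K=1$ [Be, (3.2)]. Thus **exactly one of $\deg E|_f$ and $\deg E|_{f^*}$ is odd**. Which one depends only on the component $D$ of $v(E)$. The same statement holds for torsion-free $E$, by passing to the double dual.

### 5.2. A vanishing theorem

For $\gamma\in H^2(Y)$ define
$$\mu(\gamma)=\operatorname{pr}_{M*}\big((c_1(\mathcal E)^2-8\operatorname{ch}_2(\mathcal E))\cdot\gamma\big)\in H^2(M)^+ ,$$
where $\mathcal E$ is viewed as an $\mathcal O$-module of rank four. Let $\partial_fM\subset M$ be the closed set of modules that are not locally free at some point of $f\cup f^*$.

**Proposition 5.2.** *Suppose that $\deg E|_f$ is odd for $E\in M$. If $\eta\in H^*(M)^-$ restricts to zero on $\partial_fM$, then $\mu(f)\eta=0$.*

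*Proof.* We may choose the splitting so that $\deg E|_f=1$. For $E\notin\partial_fM$, the bundle $E|_f$ is either stable, or of the form
$$L_+\oplus L_-,\qquad\deg L_\pm=(1\pm k)/2,$$
for an odd $k\ge1$. In the second case we say that $E$ has *type $k$*.

For odd $k\ge-1$, let $B_k$ be the union of $\partial_fM$ and the modules of type greater than $k$. This set is closed, and equals $\partial_fM$ for large $k$. We will prove
$$\eta|_{B_k}=0\ \Longrightarrow\ \eta|_{B_{k-2}}=0\qquad(k\geq1). \tag{5}$$

This suffices. Off $B_{-1}$, the restrictions $E|_f$ are stable with locally constant determinant, so by Atiyah's classification their isomorphism class is locally constant. Hence $\mu(f)$ vanishes on $M\setminus B_{-1}$. Its Poincaré dual is then supported on $B_{-1}$, where $\eta$ vanishes.

For a variety $T$, write $\overline H_i(T)=W_{-i}H_i^{BM}(T)$ for the lowest weight part of Borel–Moore homology. We use three standard consequences of Deligne's theory of weights:

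- For $T'\subset T$ closed, $\overline H_*(T')\to\overline H_*(T)\to\overline H_*(T\setminus T')\to0$ is exact.
- For $T$ smooth and projective, $\overline H_*(T)=H_*(T)$.
- For $B\subset M$ closed, $\eta|_B=0$ if and only if $\eta$ annihilates $\overline H_*(B)$.

Fix $k\geq 1$ and assume $\eta|_{B_k}=0$.

*Step 1: the homology of the type $k$ stratum.*

Let $T$ parametrise pairs $(E,L_+)$, where $E\notin\partial_fM$ and $L_+\subset E|_f$ is a line subbundle of degree $(1+k)/2$. Over $M\setminus B_k$ this is a full relative Quot scheme. So the projection $p:T\to M\setminus B_k$ is proper and injective, with image $B_{k-2}\setminus B_k$.

The elementary transformation $E'=\ker(E\to E|_f/L_+)$ lies in a rank two moduli space $M'=M(v')$. Since $\chi(E,L_-)=-k$, we have $\dim M'=N-2k$. Elementary transformation identifies $T$ with the space of pairs $(E',L')$, where $E'\notin\partial_fM'$ and
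$$L'=E(-f)/E'(-f)\subset E'|_f$$
is a line subbundle of degree $(1-k)/2$.

The line bundle $\mathcal Hom(L',E'|_f/L')$ has degree $k>0$. Hence $p':T\to M'$ is smooth of relative dimension $k$, and $\dim T=N-k$.

Put $J=\operatorname{Pic}^{(1-k)/2}(f)\cong f$. Write the universal $L'$ as $\mathcal P\otimes\mathcal O(-\zeta)$, where $\mathcal P$ is the Poincaré bundle normalised at a point of $f$ and $\zeta$ is a divisor class on $T$. We claim that $\overline H_*(T)$ is spanned by
$$p'^*z\cdot\xi\cdot\zeta^i\cap[T],\qquad z\in H^*(M'),\quad \xi\in H^*(J),\quad i\ge0. \tag{6}$$

There are three cases for $E'$.

- If $E'$ has type greater than $k$, there is no such subbundle $L'$.
- If $E'|_f$ is stable or has type less than $k$, then $H^1(L'^{-1}\otimes E'|_f)=0$ for all $L'\in J$. This open part of $T$ is open in a projective bundle over an open subset of $M'\times J$, with hyperplane class $\zeta$. Its $\overline H_*$ is spanned by restrictions of (6).
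- If $E'$ has type exactly $k$, then $L'$ is a complement to the destabilising subbundle. Over this locus $p'$ is smooth with fibre $\mathbb A^k$, so pullback is an isomorphism on Borel–Moore homology. The image in $\overline H_*(T)$ of the lowest weight homology of this closed part therefore lies in $p'^*H^*(M')\cap[T]$.

This proves the claim.

Choose a smooth compactification $\overline T$ to which the maps to $M$, $M'$ and $J$ extend, and extend $\zeta$ to a divisor class on it. Its boundary maps into $B_k$. By the exact sequence above, (5) will follow from
$$\int_{\overline T}p^*\eta\cdot p'^*z\cdot\xi\cdot\zeta^i=0. \tag{7}$$
Since $\eta|_{B_k}=0$, an integral $\int_{\overline T}p^*\eta\cdot a$ depends only on $a|_T$.

For $\xi\in H^1(J)$, equation (7) follows from Lemma 5.1. It remains to treat $\xi=1$ and $\xi=\theta$, the point class of $J$.

*Step 2: a Thom–Porteous relation.*

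Let $P$ parametrise triples $(E,E',[\psi])$ with $E\in M$, $E'\in M'$ and $0\neq\psi:E(-f)\to E'$. Comparing slopes gives
$$\operatorname{Ext}^2(E(-f),E')=\operatorname{Hom}(E',E(-f)\otimes K)^*=0.$$
So $R\mathrm{Hom}(\mathcal E(-f),\mathcal E')$ is represented by a two-term complex of vector bundles $C^0\to C^1$.

Then $P$ is the zero locus of a section of $C^1(1)$ on $\mathbb P(C^0)$. As in [GT], it carries a virtual class. Its dimension is
$$N+(N-2k)-\langle ve^{-f},v'\rangle-1=N-k.$$
With $h=c_1(\mathcal O(1))$, the pushforward of $h^i\cap[P]^{\rm vir}$ to $M\times M'$ is a Chern class of $C^1-C^0$. By (4), this class is invariant under $\tau\times1$.

Let $\mathcal R\subset H^*(P)$ be the subring generated by $h$, $H^*(M)^+$ and $H^*(M')$. Since $\eta$ is anti-invariant,
$$\int_{[P]^{\rm vir}}\eta\cdot a=0\qquad\text{for all }a\in\mathcal R. \tag{8}$$

There is an evident map $T\to P$, and we may assume that it extends to $\overline T$. On $T\times Y$, the universal $L'$, viewed as an $\mathcal O$-module, has Chern character
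$$(e^{-h}\operatorname{ch}\mathcal E-\operatorname{ch}\mathcal E')\,e^{-f}.$$
By GRR, its integrals over $Y$ against $H$ and $1$ are $2(Hf)e^{-\zeta}$ and $(c-2\theta)e^{-\zeta}$, for a constant $c$. So $\zeta$ and $\theta$ are, on $T$, restrictions of classes in $\mathcal R$.

Thus (8) implies the remaining cases of (7), once we show that $[P]^{\rm vir}$ restricts to $[T]$ over $M\setminus B_k$.

*Step 3: the other components of $P$ contribute zero.*

Work over $M\setminus B_k$, and put $Q=\operatorname{coker}\psi$. Its divisorial support is $f$ or $f^*$, with multiplicity one.

At a point where $E$ is locally free, $Q$ has no zero-dimensional subsheaf. Indeed, an extension of such a subsheaf by $E(-f)$ would split and give torsion in $E'$. Hence $Q=Q_0\oplus Q_1$, where $Q_0$ is a line bundle on $f$ or $f^*$, and $Q_1$ has finite length and is supported on $\operatorname{Sing}(E)\subset Y\setminus(f\cup f^*)$.

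Now $\chi(E,Q)=k$ is odd, while $\chi(E,Q_1)$ and $\deg E|_{f^*}$ are even. So $Q_0$ lies on $f$. The singular locus of $\mathcal E$ is closed and disjoint from $f$. The decomposition therefore holds in families, and the length of $Q_1$ is locally constant.

The open and closed locus $Q_1=0$ is $T$, as a scheme. Indeed, in a family the Fitting support of $Q$ is a flat deformation of the rigid curve $f$, so it equals $f$. As $Q$ is locally cyclic, it is a line bundle on this curve. Thus $E(-f)\subset E'\subset E$, and $Q\subset E|_f$ has degree $(1+k)/2$. It is a subbundle because $E\notin B_k$. Since $T$ is smooth of the expected dimension, the virtual class there is $[T]$.

On the locus $Q_1\neq0$, the obstruction space is the quotient of $\operatorname{Ext}^1(E(-f),E')$ by the images of $\operatorname{Ext}^1(E,E)$ and $\operatorname{Ext}^1(E',E')$ under composition with $\psi$. Let $q:E'\to Q$ be the quotient map and $\delta\in\operatorname{Ext}^1(Q,E(-f))$ the extension class. Choose a nowhere vanishing two-form $\omega$ on $Y\setminus(f\cup f^*)$, and consider
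$$\operatorname{Ext}^1(E(-f),E')\xrightarrow{\ \circ\delta\ }\operatorname{Ext}^2(Q,E')\xrightarrow{\ q\circ\ }\operatorname{Ext}^2(Q,Q)\to\operatorname{Ext}^2(Q_1,Q_1)\xrightarrow{\operatorname{tr}(\omega\,\cdot)}\mathbb C.$$

Each arrow is surjective. The first is surjective because $\operatorname{Ext}^2(E',E')=0$, and the second because $\operatorname{Ext}^3=0$. The third is a projection, and the last is nonzero by Serre duality. The composite kills the two images above, since $q\psi=0$ and $\psi\delta=0$.

The same formula with relative Ext sheaves gives a surjection from the obstruction sheaf to $\mathcal O$. By Kiem and Li [KL], such a surjection forces the virtual class to vanish. This proves (7), and hence the proposition. ∎

### 5.3. The Uhlenbeck space

Fix $D$, and let $M_n$ be the moduli space with $v=(2,D,b/4)$ and $D^2-b=2n-1$. Write $M_n^{\rm lf}$ for its locally free locus.

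To $E\in M_n$ associate $V=E^{\vee\vee}$ and the cycle $Z$ of $V/E$, with lengths measured as modules. If $Z$ has degree $m$, then $V\in M^{\rm lf}_{n-2m}$.

Let $Z=\sum_{j=1}^\ell m_jo_j$ with distinct points $o_j$. By local Morita equivalence, the modules with given $(V,Z)$ are parametrised by a product of punctual Quot schemes of $\mathcal O^{\oplus2}$. The factor of length $m_j$ is irreducible of dimension $2m_j-1$ [EL], and has an affine paving [NaY, §3].

**Lemma 5.3.** *There is a birational morphism $\rho:M_n\to U_n$ onto a normal projective scheme whose points are the pairs $(V,Z)$. For ample $H$, the class $\mu(H)$ is the pullback of an ample rational class.*

*Proof.* We first show that $V$ is slope polystable as an $\mathcal O$-module. It is locally isomorphic to $\mathcal A$. The reduced norm therefore gives a nondegenerate quadratic form on $V$ with values in a line bundle $L$. This form is anisotropic at the generic point, where $\mathcal A$ is a division algebra.

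For a saturated subsheaf $V_1\subset V$, the induced map $V_1\to V_1^\vee\otimes L$ is thus generically an isomorphism. So the slope of $V_1$ is at most $LH/2$, which is the slope of $V$. If equality holds, the map is an isomorphism and $V=V_1\oplus V_1^\perp$. This proves polystability.

Hence $M_n$ maps to the ordinary Uhlenbeck space of rank four sheaves. By [HL, §8.2], this map remembers exactly $Z$ and the underlying bundle of $V$. The pullback of the ample determinant class is a positive multiple of $\mu(H)$, by GRR.

The forgetful map $\operatorname{Ext}^1_{\mathcal A}(V,V)\to\operatorname{Ext}^1_{\mathcal O}(V,V)$ is split injective. So only finitely many points of $M^{\rm lf}_{n-2m}$ have a given underlying bundle. The Stein factorisation therefore has the stated points. It is birational, because modules with $\deg Z=m$ form a set of dimension at most $2n-m$. ∎

The strata of $U_n$ are indexed by the partitions $\lambda=(m_1,\dots,m_\ell)$. Put $d_\lambda=2|\lambda|-\ell$. The stratum has codimension $2d_\lambda$, and the fibres over it are irreducible of dimension $d_\lambda$. So $\rho$ is semismall.

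Put $Y^{(\lambda)}=\prod_i\operatorname{Sym}^{a_i}Y$, where $a_i$ is the number of parts equal to $i$. Addition of cycles gives a finite birational map $\nu_\lambda$ from $U_{n-2|\lambda|}\times Y^{(\lambda)}$ onto the closure of the stratum. It is a morphism by Zariski's main theorem: the source is normal, and the graph of the addition map is the image of a projective relative Quot scheme.

Let $\mathcal I_n$ be the intersection complex of $U_n$, normalised to be $\mathbb Q$ on the smooth locus. As in the untwisted case [Ba], the decomposition theorem for semismall maps [dCM] gives
$$R\rho_*\mathbb Q=\bigoplus_\lambda\nu_{\lambda*}\big(\mathcal I_{n-2|\lambda|}\boxtimes\mathbb Q_{Y^{(\lambda)}}\big)[-2d_\lambda](-d_\lambda). \tag{9}$$
This decomposition is canonical, hence $\tau$-equivariant, and it holds for mixed Hodge modules [Sa]. In particular $IH^*(U_n)$ is a summand of $H^*(M_n)$, preserved by $\mu(H)$.

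**Lemma 5.4.** *The stalk of $\mathcal I_n$ at $(V,Z)$ vanishes in degrees above $4m-4\ell$. After ordering the points of $Z$, the sheaf $\mathcal H^a(\mathcal I_n)$ is constant on each stratum, of weight $a$, with trivial $\tau$-action.*

*Proof.* Fix $V$. Let $\phi_Z(q)$ and $i_Z(q)$ be the Poincaré polynomials of the fibre of $\rho$ and of the stalk of $\mathcal I$. Taking stalks in (9) gives
$$\phi_Z=\sum_{Z'+Z''=Z}i_{Z'}\,c_{Z''},\qquad c_Z=\prod_j\sum_{\lambda\vdash m_j}q^{2d_\lambda}.$$
Both $\phi$ and $c$ are multiplicative for cycles with disjoint supports. By induction on $\deg Z$, so is $i$.

For $Z=m\,o$ with $m>0$, the fibre has no odd cohomology. Its top cohomology is one-dimensional, lies in degree $4m-2$, and is accounted for by the term $Z'=0$. So $\deg i_Z\le4m-4$, which proves the first claim.

Over an ordered stratum, $\rho$ is a bundle of products of punctual Quot schemes. Its structure group consists of jets of changes of coordinates and frames, and is connected. The involution $\tau$ also acts through this group, since $K$ is locally trivial. So the second claim holds for $R^a\rho_*\mathbb Q$, and hence for its summand $\mathcal H^a(\mathcal I_n)$. ∎

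**Proposition 5.5.** *We have $IH^k(U_n)^-=0$ for $k\ne2n$.*

*Proof.* We prove this by induction on $n$, together with the assertion that $H_c^*(M_n^{\rm lf})^-$ has weights at most $2n$. Both are clear for $n=0$.

Let $\lambda$ be a nonempty partition of $m$ with $\ell$ parts. Let $\Sigma$ be a locally closed set of cycles of type $\lambda$, of dimension $2\ell-c$. By induction and Lemma 5.4, the weights of $H_c^*(M^{\rm lf}_{n-2m}\times\Sigma,\mathcal I_n)^-$ are at most
$$2(n-2m)+2(2\ell-c)+(4m-4\ell)=2n-2c. \tag{10}$$

From each of the two pencils choose the half-fibre of odd degree, and call these $f_1,f_2$. Let $f$ be either of them. Let $\partial_fU_n$ be the locus where $Z$ meets $f\cup f^*$; its preimage in $M_n$ is $\partial_fM_n$. All its strata have $c\ge1$. By (10), $H^*(\partial_fU_n,\mathcal I_n)^-$ has weights at most $2n-2$.

The group $IH^k(U_n)^-$ is pure of weight $k$. For $k\geq2n-1$, it therefore restricts to zero on $\partial_fU_n$. By proper base change, its image in $H^k(M_n)$ restricts to zero on $\partial_fM_n$. Proposition 5.2 now gives
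$$\mu(f_1+f_2)\cdot IH^k(U_n)^-=0\qquad(k\ge2n-1).$$

But $f_1+f_2$ is ample. By Lemma 5.3 and hard Lefschetz for intersection cohomology, multiplication by $\mu(f_1+f_2)$ maps $IH^k(U_n)^-$ onto $IH^{k+2}(U_n)^-$ for $k\geq2n-1$. So $IH^*(U_n)^-$ vanishes above degree $2n$. By Poincaré duality it also vanishes below that degree.

Finally, by (10) the anti-invariant cohomology of the whole boundary of $U_n$, with coefficients in $\mathcal I_n$, has weights at most $2n$. The long exact sequence gives the same bound for $H_c^*(M_n^{\rm lf})^-$. ∎

### 5.4. Proof of (B) in rank two

Let $I_n(x,y)$ be the Hodge polynomial of $IH^*(U_n)^-$, normalised in the same way as $h^-$. By (9) and Macdonald's formula for symmetric products,
$$\sum_nh^-(M_n)t^n=\Big(\sum_nI_n(x,y)t^n\Big)\prod_{m\ \rm even}\Phi(xy,t^m).$$

Since $\chi_y(M_n)=2\chi_y(M_n/\tau)$, the polynomials $h^-(M_n)$ and $h^+(M_n)$ agree at $y=1$. Proposition 4.1 and Göttsche's formula for $Y^{[n]}$ give the stated expression for $h^+$. Therefore
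$$\sum_nI_n(x,1)t^n=\prod_{m\ \rm odd}\Phi(x,t^m).$$
By Proposition 5.5, $I_n(x,y)$ is homogeneous of degree zero, so $I_n(x,y)=I_n(x/y,1)$. This proves the formula for $h^-$ in rank two. ∎

## 6. Reduction to rank two

Let $r\equiv2\bmod4$. The case $n=0$ of (B) follows from (A), so assume $n\geq1$. We lower the rank by reflections, as in the untwisted theory [Y2].

**Lemma 6.1.** *There is a Hodge isometry of $\widetilde\Lambda$ that commutes with $\iota^*$ and sends $\pi^*v$ to $\pi^*v'$, where $v'$ has rank two.*

*Proof.* For $\ell\in\operatorname{Num}(Y)$, the vector $u=(2,\ell,(\ell^2+1)/4)\in\Lambda$ has square $-1$. Reflection in the $(-2)$-class $\pi^*u$ is a Hodge isometry commuting with $\iota^*$. On $\Lambda$ it acts by $v\mapsto v+2\langle v,u\rangle u$. For $v=(2a,D,b/4)$, it replaces the odd integer $a$ by the odd integer
$$a'=2D\ell-a\ell^2-b.$$
If $|a|>1$, we can arrange $|a'|<|a|$ as follows.

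Suppose first that $a\nmid D$. Primitive isotropic vectors generate the unimodular lattice $\operatorname{Num}(Y)$. So there are such a vector $\gamma$ and a vector $\ell_0$ with
$$0<|(D-a\ell_0)\gamma|<|a|/2.$$
As $\ell$ runs through $\ell_0+\mathbb Z\gamma$, the integer $a'$ runs through an arithmetic progression with difference $2(D-a\ell_0)\gamma$. Some term has $|a'|<|a|$.

Suppose next that $D=aD_0$. Then $a'=a(D_0^2-(D_0-\ell)^2)-b$ takes every value congruent to $-b$ modulo $2a$. Some value has $|a'|<|a|$, unless $b\equiv a\pmod{2a}$. In that case $v/a\in\Lambda$, contradicting primitivity.

Iterating gives $a=\pm1$. Apply $-\mathrm{id}$ if necessary. ∎

Choose a $v'$-generic polarization. By §2 we may move to a point of $S$ that is split for both $v$ and $v'$. Write $W,W'$ for the two hyperkähler moduli spaces, and $F,F'$ for their fixed loci. By Proposition 4.1, the fixed loci are connected and have torsion canonical bundle. Both have codimension $N$.

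**Lemma 6.2.** *There is an $\iota$-equivariant birational map $W\dashrightarrow W'$.*

*Proof.* We have $H^2(W,\mathbb Z)=(\pi^*v)^\perp\subset\widetilde\Lambda$, and similarly for $W'$. So Lemma 6.1 gives an equivariant Hodge isometry $g:H^2(W,\mathbb Z)\to H^2(W',\mathbb Z)$. Since it extends to the Mukai lattice, one of $\pm g$ is a parallel transport operator [M3, Thm. 9.8]. We may assume that $g$ is.

By [M3, Thm. 1.6], there is a factorisation $g=w\circ\varphi_*$. Here $\varphi$ is birational, $w$ lies in the group generated by reflections in prime exceptional divisors, and $w$ is unique.

Conjugation by $\iota$ gives another such factorisation of $g$. Hence $(\iota\varphi\iota)_*=\varphi_*$. Birational automorphisms of a manifold of $K3^{[N]}$-type act faithfully on $H^2$, by Beauville's theorem for Hilbert schemes and deformation invariance [HT, Thm. 2.1]. So $\iota\varphi\iota=\varphi$. ∎

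**Lemma 6.3.** *The varieties $F$ and $F'$ are birational.*

*Proof.* The map $\varphi$ need not be defined along $F$, so we compare discrepancies. Let $\mathcal D\subset\operatorname{Bl}_FW$ and $\mathcal D'\subset\widehat W'=\operatorname{Bl}_{F'}W'$ be the exceptional divisors.

The involution acts trivially on $\mathcal D$. The equivariant rational map $\operatorname{Bl}_FW\dashrightarrow W'$ is defined at the generic point of $\mathcal D$, and so maps $\mathcal D$ into $F'$. Hence $\operatorname{ord}_{\mathcal D}(\mathcal D')\ge1$.

Since $W$ and $W'$ have trivial canonical bundles, the log discrepancy $A$ of $\mathcal D$ is the same over both. Therefore
$$N=A_W(\mathcal D)=A_{W'}(\mathcal D)=A_{\widehat W'}(\mathcal D)+(N-1)\operatorname{ord}_{\mathcal D}(\mathcal D').$$
This forces $A_{\widehat W'}(\mathcal D)=1$. Exceptional divisors over a smooth variety have log discrepancy at least two. So $\mathcal D$ is a divisor on $\widehat W'$, and it must be $\mathcal D'$.

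Thus a projective bundle over $F$ is birational to one over $F'$. Neither base is uniruled, so $F$ and $F'$ are the maximal rationally connected quotients of these bundles. They are therefore birational. ∎

A birational map $F\dashrightarrow F'$ is an isomorphism in codimension one, so it lifts to the canonical double covers. By Proposition 4.1, these covers are $M(v)$ and $M(v')$, and both have trivial canonical bundle. Birational smooth projective varieties with trivial canonical bundle have equal Hodge numbers, by Kontsevich's theorem (see [DL]).

The polynomials $h^+$ agree by Proposition 4.1. Hence $h^-(M(v))=h^-(M(v'))$, which was computed in §5.4. The vanishing of $h^{p,0}$ for $0<p<2n$ can be read off from the formulas. This completes the proof of (B). ∎

## References

- [AW] N. Addington, A. Wray, *Twisted Fourier–Mukai partners of Enriques surfaces*, arXiv:1803.03250.
- [Ba] V. Baranovsky, *Moduli of sheaves on surfaces and action of the oscillator algebra*, J. Differential Geom. 55 (2000).
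- [BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, 2nd ed., Springer, 2004.
- [Be] A. Beauville, *On the Brauer group of Enriques surfaces*, arXiv:0902.3721.
- [Bk] T. Beckmann, *Birational geometry of moduli spaces of stable objects on Enriques surfaces*, arXiv:1810.02165.
- [vB] D. van Bree, PhD thesis, Utrecht University, 2024.
- [vBW] D. van Bree, W. Wang, *Euler characteristics of moduli of twisted sheaves on Enriques surfaces*, arXiv:2502.21073.
- [dCM] M. de Cataldo, L. Migliorini, *The hard Lefschetz theorem and the topology of semismall maps*, Ann. Sci. ENS 35 (2002).
- [dJ] A. J. de Jong, *The period-index problem for the Brauer group of an algebraic surface*, Duke Math. J. 123 (2004).
- [DL] J. Denef, F. Loeser, *Germs of arcs on singular algebraic varieties and motivic integration*, Invent. Math. 135 (1999).
- [EL] G. Ellingsrud, M. Lehn, *Irreducibility of the punctual quotient scheme of a surface*, Ark. Mat. 37 (1999).
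- [FG] B. Fantechi, L. Göttsche, *Riemann–Roch theorems and elliptic genus for virtually smooth schemes*, Geom. Topol. 14 (2010).
- [GT] A. Gholampour, R. Thomas, *Degeneracy loci, virtual cycles and nested Hilbert schemes I*, Tunisian J. Math. 2 (2020).
- [HT] B. Hassett, Y. Tschinkel, *Hodge theory and Lagrangian planes on generalized Kummer fourfolds*, Moscow Math. J. 13 (2013).
- [HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge, 2010.
- [KL] Y.-H. Kiem, J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. 26 (2013).
- [Li] M. Lieblich, *Moduli of twisted sheaves*, Duke Math. J. 138 (2007).
- [M1] E. Markman, *Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces*, J. Reine Angew. Math. 544 (2002).
- [M2] E. Markman, *On the monodromy of moduli spaces of sheaves on K3 surfaces*, J. Algebraic Geom. 17 (2008).
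- [M3] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, arXiv:1101.4606.
- [NaY] H. Nakajima, K. Yoshioka, *Lectures on instanton counting*, CRM Proc. Lecture Notes 38 (2004).
- [NW] M. Nieper-Wißkirchen, *Twisted cohomology of the Hilbert schemes of points on surfaces*, arXiv:0708.1437.
- [NuY] H. Nuer, K. Yoshioka, *MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface*, arXiv:1901.04848.
- [O1] G. Oberdieck, *Universality of descendent integrals over moduli spaces of stable sheaves on K3 surfaces*, arXiv:2201.03833.
- [O2] G. Oberdieck, *Curve counting on the Enriques surface and the Klemm–Mariño formula*, arXiv:2305.11115.
- [O3] G. Oberdieck, *Towards refined curve counting on the Enriques surface II: Motivic refinements*, arXiv:2408.02616.
- [R1] F. Reede, *Rank one sheaves over quaternion algebras on Enriques surfaces*, arXiv:1909.03867.
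- [R2] F. Reede, *Enriques surfaces with trivial Brauer map and involutions on hyperkähler manifolds*, arXiv:2402.07611.
- [Sa] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990).
- [Y1] K. Yoshioka, *Moduli spaces of stable sheaves on abelian surfaces*, Math. Ann. 321 (2001).
- [Y2] K. Yoshioka, *Twisted stability and Fourier–Mukai transform I*, Compositio Math. 138 (2003).
- [Y3] K. Yoshioka, *Moduli spaces of twisted sheaves on a projective variety*, arXiv:math/0411538.
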